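\documentclass{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\SS{{\mathbf S}}
\def\A{{\mathbf A}}
\def\OC{{\mathcal O}}
\def\LL{{\mathcal L}}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\oo{{\mathfrak o}}
\def\la{\langle}
\def\ra{\rangle}
\def\Gal{\mathrm{Gal}}
\def\Pic{\mathrm{Pic}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Tr{\mathrm{Tr}}
\def\Sp{\mathrm{Sp}}
\def\GSp{\mathrm{GSp}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\GU{\mathrm{GU}}
\def\SU{\mathrm{SU}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Plane quartics without complex multiplication]
{Del Pezzo surfaces of degree $2$ and the Galois groups that exclude
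complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Notations and Statements}

Zarhin \cite{ZarhinMRL,ZarhinTexel,ZarhinBSMF} showed that a large
Galois action on the points of order $2$ of an abelian variety leaves
no room for non-trivial endomorphisms, apart from certain
supersingular exceptions. In \cite{ZarhinDP} he applied this principle
to plane quartics. Let $K$ be a field of characteristic $p\ne 2$ (we
allow $p=0$), with separable closure $K_s$ and absolute Galois group
$\Gal(K)$. Let $B\subset\P^2(K_s)$ be a Galois-stable set of seven
points in general position, and let $G_B\subset\SS_7$ be the group of
permutations of $B$ induced by $\Gal(K)$. The blow-up of $B$ is a Del
Pezzo surface of degree $2$, hence a double plane branched along a
smooth quartic. Let $J(B)$ be the jacobian of that quartic. Theorem
1.2 of \cite{ZarhinDP} says that $\End(J(B))=\Z$ if $G_B$ is $\SS_7$
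or $\A_7$. Here and below, endomorphisms of abelian varieties are
taken over an algebraic closure.

Restrictions on endomorphisms have since been obtained from weaker
hypotheses. Groups with small centralizer and no subgroups of small
index are treated in \cite{ZarhinSurvey}, and groups with an element
of large prime order are treated by Goodman \cite{Goodman}. In the
opposite direction, Brazelton, Landi and Raman \cite{BLR} computed the
monodromy groups of the bitangents to complex quartics with
automorphisms; these groups are compatible with extra endomorphisms.

In this paper we find the necessary and sufficient condition on the
Galois group, in every characteristic $p\ne2$. We do so for all smooth
plane quartics, whether or not they come from a Galois-stable set of
seven points, and for all principally polarized abelian threefolds.

For a principally polarized abelian threefold $X$ over $K$, let $X_n$
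be the kernel of multiplication by $n$. The Weil pairing makes $X_2$ a
$6$-dimensional symplectic space over $\F_2$. We write $G_X$ for the
image of $\Gal(K)$ in $\Sp(X_2)\cong\Sp_6(\F_2)$.

Let $V$ be a $6$-dimensional symplectic space over $\F_2$. A {\sl
plane} is a subspace of dimension $2$. A {\sl quadratic form} on a
symplectic space will always have $\la\ ,\ \ra$ as its polar form. A
{\sl hermitian structure} on a symplectic space is a group
$\{1,\zeta,\zeta^2\}$ of isometries with $1+\zeta+\zeta^2=0$. It makes
the space a vector space over $\F_4$, and $\la\ ,\ \ra$ is then the
trace of a hermitian form. We define subgroups $H_1,\dots,H_8$ of
$\Sp(V)$, up to conjugacy, as the following stabilizers.

\begin{center}
\begin{tabular}{c|l|l}
 & stabilizer of & order\\ \hline
$H_1$ & a non-degenerate plane & $2^5\cdot3^3\cdot5$\\
$H_2$ & a totally isotropic plane & $2^9\cdot3^2$\\
$H_3$ & a lagrangian and a non-zero vector in it & $2^9\cdot3$\\
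$H_4$ & a set of three orthogonal non-degenerate planes & $2^4\cdot3^4$\\
$H_5$ & a field $\F_8\subset\End(V)$ of self-adjoint operators & $2^3\cdot3^3\cdot7$\\
$H_6$ & a set of two complementary lagrangians & $2^4\cdot3\cdot7$\\
$H_7$ & a hermitian structure on $V$ & $2^4\cdot3^4$\\
$H_8$ & a vector $v\ne0$ and a hermitian structure on $v^\perp/\F_2v$ & $2^7\cdot3^2$
\end{tabular}
\end{center}

\noindent
Let $H_9$ be the maximal subgroup $U_3(3){:}2$ of $\Sp(V)$, of order
$2^6\cdot3^3\cdot7$ \cite{Atlas}.

In positive characteristic we also need some subgroups of $H_7$ and
$H_8$. Put $W=v^\perp/\F_2v$. The groups $H_7$ and $H_8$ permute the
three non-zero vectors of $\bigwedge^3_{\F_4}V$ and
$\bigwedge^2_{\F_4}W$ respectively. In both cases we write $\delta$
for the resulting surjection onto $\SS_3$, and $s$ for the sign of
$\delta$. Thus $s(g)=1$ exactly when $g$ acts $\F_4$-linearly. The
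quadratic form $q_W(x)=\la x,\zeta x\ra$ on $W$ is $H_8$-invariant.
Its pull-back to $v^\perp$ has exactly two extensions to $V$, say $q$
and $q+\la\cdot,v\ra$. The action on this pair is a character
$\psi:H_8\to\{\pm1\}$. Put
\begin{gather*}
H_7^0=\ker(s),\quad H_7^1=\delta^{-1}(\SS_2)\quad\text{in } H_7,\\
H_8^0=\ker(s),\quad H_8^+=\ker(\psi),\quad H_8^-=\ker(s\psi)\quad\text{in } H_8 .
\end{gather*}
Let $\LL_p$ be the list that consists of $H_1,\dots,H_6$ and the
following groups.

\begin{center}
\begin{tabular}{l|l}
$p=0$ or $p\equiv23\pmod{24}$ & $H_7,\ H_8$\\
$p=3$ & $H_7,\ H_8,\ H_9$\\
$p\equiv11\pmod{24}$ & $H_7,\ H_8^0,\ H_8^-,\ H_8^+$\\
$p\equiv5\pmod{12}$ & $H_7,\ H_8^0,\ H_8^-$\\
$p\equiv1\pmod 3$ & $H_7^0,\ H_7^1,\ H_8^0$
\end{tabular}
\end{center}

\noindent
We say that $G$ {\sl lies in} $H$ if $G$ is conjugate in $\Sp(V)$ to a
subgroup of $H$. Our main result is as follows.

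\begin{thm}\label{main}
Let $p$ be $0$ or an odd prime, and let $G$ be any subgroup of
$\Sp_6(\F_2)$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\End(X)=\Z$ for every principally polarized abelian
threefold $X$ over a field of characteristic $p$ such that $G_X$ is
conjugate to $G$.
\item[(ii)] $\End(J)=\Z$ for every jacobian $J$ of a smooth plane
quartic over a global field of characteristic $p$ such that $G_J$ is
conjugate to $G$.
\item[(iii)] $G$ lies in no member of $\LL_p$.
\end{itemize}
\end{thm}

The ground field in (i) and (ii) is allowed to vary; we do not claim
that the counterexamples exist over a prescribed field such as $\Q$.
For Galois-stable sets of seven points the answer does not depend on
$p$.

\begin{thm}\label{seven}
Let $p$ be $0$ or an odd prime, and let $G$ be a subgroup of $\SS_7$.
\begin{itemize}
\item[(a)] Suppose that $G$ is not solvable and has an orbit of length
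at least $6$. In other words, $G$ is one of the transitive groups
$\SS_7$, $\A_7$, $L_3(2)$, or $G$ fixes a point and acts transitively
on the other six as $\SS_6$, $\A_6$, $\mathrm{PGL}_2(\F_5)$ or
$\mathrm{PSL}_2(\F_5)$. Then $\End(J(B))=\Z$ whenever $G_B=G$.
\item[(b)] For every other $G$ there are a global field $K$ of
characteristic $p$ and a Galois-stable set $B\subset\P^2(K_s)$ of
seven points in general position such that $G_B=G$ and
$\End(J(B))\ne\Z$.
\end{itemize}
\end{thm}

The explicit construction of \cite[Lemma 1.3]{ZarhinDP} extends to all
seven groups.

\begin{cor}\label{explicit}
Let $f(t)\in K[t]$ be a separable polynomial of degree $7$ with
non-solvable Galois group. Suppose that either $f$ is irreducible, or
$f(t)/t$ is an irreducible sextic whose roots have non-zero sum. Then
the set $B_f=\{(\alpha^3:\alpha:1)\mid f(\alpha)=0\}$ is in general
position and $\End(J(B_f))=\Z$.
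\end{cor}

In Theorem \ref{main}, (i) obviously implies (ii). We prove that (iii)
implies (i) in Section \ref{proofs}, and that (ii) implies (iii) in
Section \ref{families}. Theorem \ref{seven} and Corollary
\ref{explicit} are deduced in Section \ref{points}.

\section{Proofs}\label{proofs}

We prove the following slightly more precise form of
(iii)$\Rightarrow$(i).

\begin{prop}\label{upper}
Let $X$ be a principally polarized abelian threefold over $K$ with
$\End(X)\ne\Z$. Then either $G_X$ lies in a member of $\LL_p$ other
than $H_9$, or $p=3$ and $U_3(3)\subset G_X\subset H_9$ up to
conjugacy.
\end{prop}

Let $T=T(X)$ be the $2$-adic Tate module, with its unimodular
alternating form $\la\ ,\ \ra$, and put $V=T/2T=X_2$. A bar denotes
reduction modulo $2$. We write $\nu(g)$ for the multiplier of a
similitude $g$ of $T$. On $\Gal(K)$ this is the cyclotomic character.
Put $D=\End(X)\otimes\Q$. The Rosati involution $*$ of $D$ is
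positive, commutes with $\Gal(K)$, and is the adjoint for
$\la\ ,\ \ra$. By positivity, every $*$-stable subalgebra of $D$ is
semisimple. The submodule $\End(X)\otimes\Z_2$ of $\End(T)$ is pure.
(See \cite[\S\S19--21]{Mumford} for these facts.) As in Zarhin's
method, the starting point is that $G_X$ normalizes the reduction of
any Galois-stable subring of $\End(X)$.

Call a subalgebra $F\subset D$ {\sl admissible} if it is commutative,
different from $\Q$, and stable under both $*$ and $\Gal(K)$.

\begin{lem}\label{primitive}
Suppose that $D\ne\Q$ has no admissible subalgebra. Then $p=3$ and
$U_3(3)\subset G_X\subset H_9$ up to conjugacy.
\end{lem}

\begin{proof}
The quaternion algebra $\mathbb H=(-1,-1)_\Q$ remains a division
algebra over $\Q_2$, so it cannot act on $\Q_2^6$. Hence $\mathbb H$
is not a subalgebra of $D$.

The center of $D$ is $\Q$. By the Skolem--Noether theorem, $\Gal(K)$
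acts on $D$ through a finite subgroup $\Gamma$ of
$D^\times/\Q^\times$. We have $\Gamma\ne1$, since otherwise a
non-scalar symmetric or skew element would generate an admissible
subalgebra. Let $N$ be a minimal normal subgroup of $\Gamma$, let
$\tilde N$ be its preimage in $D^\times$, and let $D_1$ be the span of
$\tilde N$. Since $\Gamma$ commutes with $*$, we have
$g^*g\in\Q^\times$ for $g\in\tilde N$. So $D_1$ is stable under $*$
and $\Gal(K)$, and therefore is central simple over $\Q$. It acts on
$\Q_2^6$, so its degree $d$ is $2$, $3$ or $6$.

Suppose that $N$ is elementary abelian. Commutators in $\tilde N$
define a pairing $N\times N\to\Q^\times$, which is non-degenerate
because $D_1$ is central. Hence $N$ is a $2$-group. Lifts of distinct
elements of $N$ are eigenvectors for $N$ with distinct characters, so
$\#N=d^2$. Thus $d=2$, and $D_1$ is generated by anticommuting lifts
$i,j$ with $i^2=a$, $j^2=b$ in $\Q^\times$. The Galois group permutes
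the three $*$-stable algebras $\Q[i],\Q[j],\Q[ij]$ without fixed
points, hence transitively. So $a$, $b$ and $-ab$ agree modulo
squares. This gives $D_1\cong\mathbb H$, which is impossible.

Hence $N$ is a power of a non-abelian simple group. By Schur's theorem
the commutator subgroup $\Delta$ of $\tilde N$ is finite. It is
perfect, spans $D_1$, and is a central extension of $N$ by a subgroup
of $\{\pm1\}$. By Burnside's theorem a simple factor of $N$ has order
divisible by a prime $\ge5$. An element of $\Delta$ of that prime
order has a rational reduced characteristic polynomial of degree $d$,
so $d>3$. Therefore $d=6$, $D_1=D$, and $\End(X)\otimes\Z_2=\End(T)$.

For $g\in\Delta$ choose $\sigma\in\Gal(K)$ that acts on $D$ as
conjugation by $g$. Then $g$ and $\sigma$ differ on $T\otimes\Q$ by a
scalar, which is a unit, as one sees from determinants. So $g$
preserves $T$ and $\bar g\in G_X$. The kernel of reduction on the
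finite group $\Delta$ is a $2$-group. Hence $\bar\Delta\cong N$, and
this is a normal subgroup of $G_X$. Since
$\#\Sp_6(\F_2)=2^9\cdot3^4\cdot5\cdot7$, the group $N$ is simple, and
it is one of
$$\A_5,\ \A_6,\ \A_7,\ \A_8,\ \A_9,\ L_2(7),\ L_2(8),\ L_3(4),\
U_3(3),\ U_4(2),\ \Sp_6(\F_2).$$
As $\Delta$ is perfect, its absolutely irreducible representation on
$T\otimes\Q$ is symplectic. We now consult character tables, as in
\cite{ZarhinBSMF,ZarhinDP}. By \cite{Atlas}, among the listed groups
and their double covers only $\SL_2(\F_5)$, $\SL_2(\F_7)$ and $U_3(3)$
have a symplectic irreducible character of degree $6$. The first two
contain a quaternion group of order $8$ with center $\{\pm1\}$, which
would span a copy of $\mathbb H$. So $\Delta\cong U_3(3)$. The group
$G_X$ normalizes $\bar\Delta$, so it is a proper subgroup of $\Sp(V)$.
The only maximal subgroups with order divisible by $\#U_3(3)$ are the
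conjugates of $H_9$ \cite{Atlas}.

It remains to find $p$. The group $U_3(3)$ has just one non-trivial
irreducible character of degree $\le6$, and $D$ is the corresponding
simple quotient of $\Q[U_3(3)]$. The character is symplectic, so $D$
is ramified at infinity, hence also at some prime $\ell$. For
$\ell'\ne p$ the $\ell'$-adic Tate module of $X$ splits $D$ at
$\ell'$, so $\ell=p$. On the other hand, $U_3(3)$ acts faithfully on
the Fermat quartic in characteristic $3$, which is the hermitian curve
over $\F_9$. The Tate modules of its jacobian split $D$ at all primes
other than $3$. So $\ell=3$.
\end{proof}

If $F$ is admissible, then either its subalgebra of symmetric elements
is also admissible, or $F$ is an imaginary quadratic field on which
$*$ is complex conjugation. We treat these two cases in turn.

\begin{lem}\label{real}
If $D$ has an admissible subalgebra $F$ of symmetric elements, then
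$G_X$ lies in one of $H_1,\dots,H_5$.
\end{lem}

\begin{proof}
The common eigenspaces of $F$ on $T\otimes\overline{\Q}_2$ are
mutually orthogonal, hence of even dimension. So $\dim F$ is $2$ or
$3$. By purity, the image $A$ of $F\cap\End(X)$ in $\End(V)$ has the
same dimension. It is a commutative algebra of self-adjoint operators
normalized by $G_X$. For $a\in A$ the form $\la ax,y\ra$ is
alternating, being the reduction of an alternating form on $T$.

If $A$ is not local, its primitive idempotents split $V$ into
orthogonal non-degenerate summands, of dimensions $2,4$ or $2,2,2$.
Then $G_X$ lies in $H_1$ or $H_4$.

If $A$ is a field, then $\la\ ,\ \ra$ is the trace of a non-degenerate
alternating $A$-bilinear form. So $\dim_AV$ is even, $A=\F_8$, and
$G_X$ lies in $H_5$.

Otherwise, let $I$ be the last non-zero power of the maximal ideal of
$A$. Since $I^2=0$, the $G_X$-stable subspace $L=IV$ is totally
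isotropic. Non-zero elements of $I$ have even rank, hence rank $2$. If
$\dim L=2$ then $G_X$ lies in $H_2$. If $\dim L=3$ then $\dim I=2$,
and the forms $\la ax,y\ra$ on $V/L=L^\vee$, for $a\in I$, make up a
$G_X$-stable plane in $\bigwedge^2L$. Its annihilator under the wedge
product is a $G_X$-stable line in $L$, so $G_X$ lies in $H_3$.
\end{proof}

Now let $F\subset D$ be a $*$-stable imaginary quadratic field. Put
$F_2=F\otimes\Q_2$ and $\oo=\{a\in F_2\mid aT\subset T\}$. Let $\NN$
be the group of similitudes of $T$ that normalize $F_2$, and let
$\bar\NN$ be its image in $\Sp(V)$. If $F$ is admissible then
$G_X\subset\bar\NN$. When $F_2$ is an unramified field, $\zeta$
denotes a primitive cube root of unity in it.

\begin{lem}\label{imag}
Either $\bar\NN$ lies in one of $H_2,H_3,H_6$, or one of the following
holds.
\begin{itemize}
\item[(A)] $\oo=\Z_2[\zeta]$.
\item[(B)] $\oo=\Z_2+2^k\Z_2[\zeta]$ with $k\ge1$, and $T$ is an
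orthogonal sum $\oo e\oplus M$, where $M$ is a $\Z_2[\zeta]$-module of
rank $2$.
\end{itemize}
In case {\rm(A)}, $\bar\NN\subset H_7$. In case {\rm(B)},
$\bar\NN\subset H_8$, where $v$ is the reduction of $2^k\zeta e$ and
$W=M/2M$. In both cases the hermitian structure is given by $\zeta$.
An element $g\in\NN$ is $F$-linear if and only if $s(\bar g)=1$, and
then $\delta(\bar g)$ is multiplication by $\det_{F_2}(g)$ modulo $2$.
\end{lem}

\begin{proof}
Let $\theta$ be a non-scalar operator on a symplectic space over
$\F_2$ such that $t=\theta+\theta^*$ and $n=\theta\theta^*$ are
scalars. The algebra $\F_2[\theta]$ determines one of the following:
\begin{itemize}
\item[(1)] a hermitian structure, if $t=n=1$;
\item[(2)] two complementary lagrangians, namely the images of
$\theta$ and $\theta^*$, if $t=1$ and $n=0$;
\item[(3)] a self-adjoint operator $\epsilon=\theta+n\ne0$ with
$\epsilon^2=0$, if $t=0$. Its image is totally isotropic.
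\end{itemize}
Apply this to $\oo/2\oo\subset\End(V)$. Alternative (1) is case (A),
and (2) gives $H_6$. In (3), $\bar\NN$ commutes with $\epsilon$. If
$\epsilon$ has rank $2$, we get $H_2$. If it has rank $3$, the
symmetric form $\la\epsilon x,y\ra$ is not alternating. So
$x\mapsto\la\epsilon x,x\ra$ is a non-zero invariant linear form. It
vanishes on the lagrangian $\epsilon V$, hence is given by a vector of
that lagrangian, and we get $H_3$.

There remains the case $\epsilon x=\la x,v\ra v$ with $v\ne0$. Write
$\oo=\Z_2[\omega]$ with $\bar\omega=\epsilon$, and choose $e\in T$
with $\la\bar e,v\ra=1$. Then $\la e,\omega e\ra$ is a unit. So
$T=\oo e\oplus M$, where $M=(\oo e)^\perp$ and $\omega M\subset2M$.
The algebra $F_2$ has no proper non-zero $*$-stable ideals, so it acts
faithfully on $M\otimes\Q$. Thus $\oo'=\{a\in F_2\mid aM\subset M\}$
is an order, and $\oo=\Z_2+2^k\oo'$ with $k\ge1$. The lattices
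$$T'=2^k\oo'e\oplus M,\qquad T''=\oo'e\oplus M$$
are the largest $\oo'$-module contained in $T$ and the smallest one
containing $T$. So they are $\NN$-stable. The image of $2^k\oo'$ in
$\oo/2\oo$ is $\F_2\epsilon$. Hence reduction modulo $2T$ induces an
$\NN$-equivariant isomorphism
$$M/2M=T'/(T'\cap2T'')\cong v^\perp/\F_2v=W.$$
It follows that $\NN$ normalizes $\oo'/2\oo'\subset\End(W)$, and we
apply the three alternatives to this algebra.

In (3) we get a stable isotropic line or plane in $W$, whose preimage
in $v^\perp$ gives $H_2$ or $H_3$. In (2), let $W_1,W_2$ be the two
lagrangians. Each non-zero $x\in W_1$ is orthogonal to exactly one
non-zero $x'\in W_2$. The three vectors $x+x'$ and $0$ form a stable
totally isotropic plane in $W$, and we get $H_3$. Alternative (1) is
case (B).

The last assertion of the lemma is clear in case (A). In case (B), an
$F$-linear $g$ acts on the $\F_4$-space $T''/2T''$ and preserves its
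subspace $M/2M$. It acts trivially on the quotient line, because the
image of $T$ in that line has two elements. So its determinants on
$T''/2T''$ and on $W$ coincide.
\end{proof}

\begin{lem}\label{congr}
In case {\rm(B)}, let $g\in\NN$ and $m=s(\bar g)\nu(g)$. Then
$m\equiv1\pmod{2^{\min(k,3)}}$. If $k\le2$ then
$\psi(\bar g)=(-1)^{(m-1)/2^k}$.
\end{lem}

\begin{proof}
Put $Q(x)=\la x,\zeta x\ra/\la e,\zeta e\ra$. Since
$\la x,\zeta^2x\ra=-\la x,\zeta x\ra$, we have $Q(ge)=m$. Write
$x\in T$ as $(a+2^kb\zeta)e+y$ with $a,b\in\Z_2$ and $y\in M$. Then
$q(\bar x)=\bar a\bar b+q_W(\bar y)$ is one of the two forms in the
definition of $\psi$. As $2^k\la e,\zeta e\ra$ is a unit,
$$Q(x)=a^2-2^kab+4^kb^2+Q(y)\equiv a^2+2^kq(\bar x)\pmod{2^{k+1}}.$$
Take $x=ge$. Then $\bar x\notin v^\perp$, so $a$ is odd and
$a^2\equiv1\pmod8$. Also $q(\bar e)=0$, so
$\psi(\bar g)=(-1)^{q(\bar x)}$. Both assertions follow.
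\end{proof}

The dependence on $p$ comes from the next lemma. It uses the
determinant over $F$, which is the character studied over number
fields by Fit\'e and Goodman \cite{FG}.

\begin{lem}\label{charp}
Let $K$ be finitely generated over $\F_p$ with $p>3$. Suppose that $F$
is admissible, that {\rm(A)} or {\rm(B)} holds, and that
$\delta(G_X)=\SS_3$. Then $F\cong\Q(\sqrt{-3})$, the character $s$ of
$\Gal(K)$ is that of the extension $K(\sqrt{-3})/K$, and
$p\equiv2\pmod3$.
\end{lem}

\begin{proof}
The subgroup $\Gal(K\overline{\F}_p)$ is normal with procyclic
quotient, so its image in $\SS_3$ contains $\A_3$. Choose $\sigma$ in
this subgroup with $\delta(\sigma)$ of order $3$. Let $K'$ be the
quadratic extension cut out by $s$. Extend $X$, with the action of an
order of $F$, to an abelian scheme over a normal variety $Z$ with
function field $K'$. Let $\kappa$ be the finite field of constants of
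$Z$. We obtain a character $\chi=\det_{F_2}:\pi_1(Z)\to F_2^\times$.
Its values on Frobenius elements lie in $F$, because the product of a
power of a Frobenius endomorphism with any element of $F$ has rational
trace.

By \cite[1.3.4(i)]{Deligne}, such a character is the product of a
character of finite order and a character of $\Gal(\kappa)$. So
$\chi(\sigma)$ is a root of unity. Moreover, by the Chebotarev theorem
it is the ratio of the values of $\chi$ at the Frobenius elements of
two points of $Z$ over the same large extension of $\kappa$. Hence
$\chi(\sigma)\in F$. By Lemma \ref{imag} its order is divisible by
$3$, so $F\cong\Q(\sqrt{-3})$.

Dividing $X$ by the kernel of the conductor ideal of $F\cap\End(X)$,
we get a $K$-isogenous threefold on which the maximal order of $F$
acts. The trace of $\sqrt{-3}\in F$ on its Lie algebra is a sum of
three square roots of $-3$. So it equals $c\sqrt{-3}\in K_s$ with
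$c\in\{\pm1,\pm3\}$, which is not zero. The trace is
Galois-equivariant, and this identifies $s$. Since $s\ne1$, we have
$\sqrt{-3}\notin\F_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
We may replace $K$ by a finitely generated subfield without changing
$G_X$ or $\End(X)$. By Lemmas \ref{primitive}--\ref{imag} we may
assume that $F$ is an admissible imaginary quadratic field satisfying
(A) or (B). We may also assume that $p>3$, since $H_7$ and $H_8$
belong to $\LL_0$ and $\LL_3$.

In case (A), either $G_X$ lies in $H_7^0$ or $H_7^1$, or
$\delta(G_X)=\SS_3$ and then $p\equiv2\pmod3$ by Lemma \ref{charp}.
This settles (A).

Consider case (B). Let $P\subset W$ be the $\F_2$-span of a hyperbolic
basis of the hermitian space $W$. It is a totally isotropic plane. The
group $\GL(P)\times\Gal(\F_4/\F_2)$ acts on $W=P\otimes\F_4$ and has
order $12$, so it is the image in $\Sp(W)$ of the full preimage under
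$\delta$ of a subgroup of order $2$. Hence $G_X$ lies in $H_3$ if
$\#\delta(G_X)\le2$. If $\delta(G_X)=\A_3$ then $G_X\subset H_8^0$.

Finally, let $\delta(G_X)=\SS_3$. Every $\sigma\in\Gal(K)$ acts on the
$24$th roots of unity either trivially or as the $p$th power. By Lemma
\ref{charp}, $p\equiv2\pmod3$, and $s(\sigma)\nu(\sigma)$ is congruent
modulo $8$ to $1$ if $s(\sigma)=1$ and to $-p$ if $s(\sigma)=-1$. By
Lemma \ref{congr}, $2^{\min(k,3)}$ divides $p+1$, and for $k\le2$ we
have $\psi=s^{(p+1)/2^k}$ on $G_X$. If $p\equiv5\pmod{12}$ then $k=1$
and $G_X\subset H_8^-$. If $p\equiv11\pmod{24}$ then either $k=1$ and
$G_X\subset H_8^+$, or $k=2$ and $G_X\subset H_8^-$. If
$p\equiv23\pmod{24}$ then $H_8$ itself belongs to $\LL_p$.
\end{proof}

\section{Explicit families}\label{families}

Here we prove (ii)$\Rightarrow$(iii) in the following form.

\begin{prop}\label{lower}
Let $G$ be a subgroup of a member $H$ of $\LL_p$. There is a smooth
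plane quartic over a global field of characteristic $p$ whose jacobian
$J$ has $\End(J)\ne\Z$ and $G_J$ conjugate to $G$.
\end{prop}

It suffices to find a finitely generated field $K$ of characteristic
$p$, transcendental over the prime field, and a principally polarized
threefold $X$ over $K$ such that
\begin{itemize}
\item[($\dagger$)] $\End(X)\ne\Z$, $G_X\supset H$, and $X$ is
geometrically the jacobian of a smooth plane quartic.
\end{itemize}
Indeed, after a finite separable extension we have $G_X=G$. After a
further finite purely inseparable extension, a quadratic twist of $X$
is the jacobian of a plane quartic over the ground field
\cite[Appendix]{Lauter}. Neither this extension nor the twist changes
$G_X$. Hilbert's irreducibility theorem now gives a smooth
specialization to a global field with the same Galois group on the
points of order $2$, and endomorphisms specialize injectively.

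Except for $H_9$, we shall take for $X$ a twist of the generic member
of a PEL family. Let $\OC$ be an order in an algebra $F\ne\Q$ that is
either a product of totally real fields or an imaginary quadratic
field. Consider quadruples $(X,\lambda,\iota,\alpha)$. Here
$(X,\lambda)$ is a principally polarized abelian threefold,
$\iota:\OC\hookrightarrow\End(X)$ takes complex conjugation to the
Rosati involution, and $\alpha:(\Z/4\Z)^6\cong X_4$ is a symplectic
similitude. We use their fine moduli scheme $\MM$ in two situations.

First, let $p=0$, or let $p$ be prime to the discriminant of $\OC$.
Then we take $\MM$ over $\Q$ or $\Z_p$ respectively, and for imaginary
$F$ we keep only the components of signature $(2,1)$ or $(1,2)$. This
scheme is smooth \cite[\S5]{Kottwitz}.

Second, let $p=3$ and $\OC[1/2]=\Z[1/2,\sqrt{-3}]$. Then we take for
$\MM$ the Pappas model of signature $(2,1)$ over $\Z_3[\sqrt{-3}]$.
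Its special fibre is defined by requiring that $\iota(\sqrt{-3})$ have
characteristic polynomial $t^3$ and zero exterior square on the Lie
algebra. This model is flat, with geometrically normal fibres; see
\cite{Pappas} and \cite[\S2.3]{BHKRY}. These are properties of the
local model at $3$, so the order and the level at $2$ do not affect
them.

Let $\MM_0$ be the fibre of $\MM$ over the prime field $k_0$ of
characteristic $p$. It is normal. The finite group
$\Phi=\GSp_6(\Z/4\Z)\times\Aut(\OC)$ acts on $\MM_0$, and on the
universal polarized abelian scheme over it, by changing $\alpha$ and
$\iota$.

We need the following theorem of Madapusi Pera \cite[Corollary
4.1.11]{MP}. Take the integral model of a Shimura variety of Hodge
type obtained by normalizing a Siegel moduli scheme in it. If its
special fibre is geometrically reduced, then after any finite
extension of the base the connected components of the model correspond
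bijectively to those of its generic fibre and to those of its special
fibre. For $p>0$ our $\MM$ is flat, normal and finite over the Siegel
moduli scheme, and over the reflex field its generic fibre is a
disjoint union of PEL Shimura varieties. So the theorem applies to
$\MM$.

\begin{lem}\label{monodromy}
Let $x_0=(X_0,\lambda_0,\iota_0,\alpha_0)$ be a geometric point of
$\MM_0$, let $S$ be the connected component of $\MM_0$ containing it,
and put $T=T(X_0)$. There are a finitely generated transcendental
extension $K/k_0$ and a principally polarized threefold $X$ over $K$,
geometrically isomorphic to the generic member of the family over $S$,
such that $G_X\subset\Sp(T/2T)$ contains the images of:
\begin{itemize}
\item[(a)] the group $U$ of $F$-linear isometries of $T$, required to
have determinant $1$ over $F_2$ if $F$ is imaginary;
\item[(b)] the automorphisms of $(X_0,\lambda_0)$ that normalize
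$\OC$;
\item[(c)] $\Gal(K_0)$, for any model of $(X_0,\lambda_0)$ over a
field $K_0$ for which $\OC$ is Galois-stable.
\end{itemize}
\end{lem}

\begin{proof}
We identify the points of order $2$ of all members of the family by
means of $\alpha$. The scheme $S$ is integral. Its stabilizer
$\Phi_S\subset\Phi$ acts faithfully on the field
$k_0(S)(t_\phi:\phi\in\Phi_S)$, where the independent variables
$t_\phi$ are permuted regularly. Let $K$ be the fixed field. By Galois
descent the generic member descends to a principally polarized
threefold $X$ over $K$, and $G_X$ is the image of $\Phi_S$ in
$\Sp_6(\F_2)$.

An element as in (b) or (c) acts on $(X_0)_4$ and on $\OC$, and so
defines an element of $\Phi$. This element takes $x_0$ to itself or to
a Galois conjugate, so it belongs to $\Phi_S$.

For (a), first let $p>0$. Let $\mathcal S$ be the connected component
of $\MM\otimes\overline{\Z}_p$ through $x_0$. By the theorem just
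quoted its special fibre is connected, so every element of
$\GSp_6(\Z/4\Z)$ that preserves $\mathcal S$ preserves $S$. If $p=0$,
let $\mathcal S$ be the geometric component through $x_0$. In either
case, by flatness, $\mathcal S$ has a complex point $X_1$. Put
$\Lambda=H_1(X_1,\Z)$. Transport along a path in $\mathcal S$ gives an
$\OC$-linear similitude $T\cong\Lambda\otimes\Z_2$ that respects the
level structures.

Let $\mathbf U$ be the algebraic group of $F$-linear isometries of
$\Lambda\otimes\Q$, of determinant $1$ in the imaginary case. Then
$\mathbf U$ is simply connected, and $\mathbf U(\R)$ is a product of
real symplectic groups or is $\SU(2,1)$. By strong approximation, the
stabilizer $\Gamma$ of $\Lambda$ in $\mathbf U(\Q)$ is dense in $U$.
Varying the complex structure on $\Lambda\otimes\R$ maps the connected
symmetric domain of $\mathbf U(\R)$ to $\mathcal S(\C)$, equivariantly
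for $\Gamma\to\GSp_6(\Z/4\Z)$. So the image of $\Gamma$, which is the
image of $U$, preserves $\mathcal S$.
\end{proof}

Below we specify $X_0$ and $F$, and take $\OC=F\cap\End(X_0)$. The
resulting $X$ has $\End(X)\supset\OC\ne\Z$. It remains to have a test
for the last condition of ($\dagger$).

Symmetric theta divisors correspond bijectively to quadratic forms on
the points of order $2$; we write $\Theta_q$ for the divisor attached
to $q$. The form $q$ is {\sl even} (has Arf invariant $0$) exactly
when $\Theta_q$ has even multiplicity at $0$.

\begin{lem}\label{test}
Let $X$ and $X_0$ be as in Lemma \ref{monodromy}, and let $G_0$ be a
subgroup of $G_X$. Then $X$ is geometrically the jacobian of a smooth
plane quartic if both of the following conditions hold.
\begin{itemize}
\item[(1)] $(X_0,\lambda_0)$ is indecomposable, or $G_0$ lies in
neither $H_1$ nor $H_4$.
\item[(2)] $\#G_0$ does not divide $8!=2^7\cdot3^2\cdot5\cdot7$; or
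$(X_0,\lambda_0)$ is a product of jacobians of smooth curves of genus
$1$ or $2$, and every $G_0$-invariant quadratic form is even on each
factor.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $X$ is geometrically decomposable as a principally
polarized variety. Then so is its specialization $X_0$. Moreover
$\Gal(K)$ permutes the indecomposable factors of $X$, so $G_X$ lies in
$H_1$ or $H_4$. This contradicts (1). By \cite{OU}, $X$ is therefore
geometrically the jacobian of a smooth curve of genus $3$.

Suppose that this curve is hyperelliptic. Then there is exactly one
even $q$ with $0\in\Theta_q$. So $G_X$ is contained in the orthogonal
group of $q$, which is $\SS_8$. By specialization, $0\in\Theta_q$ on
$X_0$ too. But theta divisors in genus $1$ and $2$ are smooth, so the
even ones miss $0$, and the same then holds for their product divisor.
Thus both alternatives in (2) fail.
\end{proof}

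\begin{proof}[Proof of Proposition \ref{lower}]
Step 1: $H_1$ and $H_4$. Let $E$ be an elliptic curve with
$\End(E)=\Z$ over an algebraically closed field of characteristic $p$.
Let $n\ne p$ be a prime and let $P,P'$ be a basis of $E_n$. The
subgroup
$$\Xi=\{(aP+b_1P',\,aP+b_2P',\,aP+b_3P')\mid
a,b_i\in\F_n,\ b_1+b_2+b_3=0\}$$
of $E_n^3$ is maximal isotropic. So $n$ times the product polarization
descends to a principal polarization of $X_0=E^3/\Xi$. The group
$\SS_3$ acts on $X_0$ and preserves this polarization. We take for $F$
either the diagonal algebra $\Q^3$ or its subalgebra
$\Q^2=\{(a,b,b)\}$. The order $\OC$ is maximal away from $n$.

Let $n\ge5$. Then $T=T(E)^3$. For $F=\Q^2$ the group
$U=\SL_2(\Z_2)\times\Sp_4(\Z_2)$ maps onto $H_1$. For $F=\Q^3$ the
images of $U=\SL_2(\Z_2)^3$ and $\SS_3$ generate $H_4$. Both orders
are divisible by $27$, so by Lemma \ref{test} we need only check that
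$X_0$ is indecomposable, that is, has no elliptic curve of degree $1$.
Each elliptic curve in $X_0$ is the image of $E\to E^3$,
$z\mapsto(w_1z,w_2z,w_3z)$, for a primitive $w\in\Z^3$. Its degree is
$$n(w_1^2+w_2^2+w_3^2)/\#(\Xi\cap wE_n).$$
The denominator can equal $n^2$ only if $w_1\equiv w_2\equiv w_3$ and
$\sum w_i\equiv0$ modulo $n$, which is impossible for $n\ne3$. So
degree $1$ requires $\sum w_i^2=1$. But for such $w$ the denominator
is $1$ and the degree is $n$.

\smallskip
Step 2: $H_2$ and $H_3$. Take $n=2$ in the same construction. Let
$a_i,b_i$ be the copies, in the three factors, of a basis of $T(E)$
lifting $P,P'$. We normalize the form so that $\la a_i,b_i\ra=2$. The
lattice $T$ is spanned by all $a_i,b_i$, by $(a_1+a_2+a_3)/2$ and by
the $(b_i+b_j)/2$. Put $P_i=\Z_2a_i+\Z_2b_i$. In $V$ we have
$\bar b_1=\bar b_2=\bar b_3=:v$ and $\sum\bar a_i=0$, and
$\bar a_1,\bar a_2,v$ is a basis of a lagrangian $L$.

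For $F=\Q^2$, the group $U$ is the stabilizer of $P_1$ in $\Sp(T)$.
Let $(\bar e_i,\bar f_i)$ be any symplectic basis of $V$ such that
$\bar e_1,\bar e_2$ span $\bar P_1$. Lift $\bar e_1,\bar e_2$ to a
basis $e_1,y$ of $P_1$ with $\la e_1,y\ra=2$. Lift $\bar f_1$ to
$f_1\in T$ with $\la e_1,f_1\ra=1$ and $\la y,f_1\ra=0$. Then
$e_2=y-2f_1$ is orthogonal to $e_1$ and $f_1$. Completing the basis,
we get a symplectic basis of $T$ that lifts the given one and
satisfies $P_1=\Z_2e_1+\Z_2(e_2+2f_1)$. Any two such bases of $T$
differ by an element of $U$. So $U$ maps onto the stabilizer $H_2$ of
$\bar P_1$.

For $F=\Q^3$, the group $U$ contains the transvections
$z\mapsto z+\la z,x\ra x$ for $x\in P_i$. Their reductions include the
transvections along all seven non-zero vectors of $L$. These generate
the pointwise stabilizer of $L$ in $\Sp(V)$, since symmetric matrices
are spanned by those of rank one. Also $U$ contains the map
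$a_1\mapsto a_1+b_1$, $a_2\mapsto a_2+b_2$ that fixes $a_3$ and the
$b_i$. It acts non-trivially on $L$ and trivially on $L/\F_2v$.
Together with $\SS_3$ it therefore generates the stabilizer $\SS_4$ of
$v$ in $\GL(L)$. Hence $G_X\supset H_3$.

In both cases $2^9$ divides $\#G_X$, and Lemma \ref{test} applies.

\smallskip
Step 3: $H_5$. Let $F$ be the cyclic cubic field of conductor $7$ if
$p\ne7$, and of conductor $9$ if $p=7$. The prime $2$ is inert in $F$.
The inverse different is the square of a Galois-stable ideal
$\mathfrak a$, on which the trace form is positive and unimodular. So
$X_0=\mathfrak a\otimes_\Z E$ is principally polarized. The maximal
order of $F$ acts on it by symmetric endomorphisms, and $\Gal(F/\Q)$
acts by automorphisms preserving the polarization. Now $U$ maps onto
$\SL_2(\F_8)$, and together with $\Gal(F/\Q)$ we get $H_5$. Its order
is divisible by $27\cdot7$, and Lemma \ref{test} applies.

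\smallskip
Step 4: $H_6$ and $H_7^1$. Let $F=\Q(\sqrt{-r})$, where $r>3$ is a
prime with $r\equiv7\pmod8$ for $H_6$ and $r\equiv3\pmod8$ for
$H_7^1$. If $p>0$, we use Dirichlet's theorem to choose $r$ with $p$
inert in $F$. Let $E$ be an elliptic curve with complex multiplication
by the maximal order of $F$, defined over $\Q(j(E))$. The degree of
this field is the class number of $F$, which is odd. So its Galois
group acts non-trivially on $F$. If $p>0$, the field has a prime of
odd residue degree above $p$. Inertia acts on the Tate module through
the units $\pm1$ of $F$, so $E$ has good reduction over a ramified
quadratic extension of the completion \cite{ST}. In that case we
replace $E$ by its reduction. The residue field does not contain
$\sqrt{-r}$, so its Galois group still acts non-trivially on $F$.

Take $X_0=E^3$ with $\iota_0(a)=(a,a,a^*)$. If $r\equiv7\pmod8$ then
$2$ splits in $F$, the lattice $T$ is the sum of two lagrangian
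eigenspaces, and $U=\SL_3(\Z_2)$. A Galois element interchanges the
eigenspaces, so $G_X\supset H_6$. Condition (1) of Lemma \ref{test}
holds because $7$ divides $\#H_6$. As $H_6$ fixes no non-zero vector,
its only invariant quadratic form is the one that vanishes on both
lagrangians. This form has a non-trivial zero on each factor $E_2$, so
it is even there. Thus (2) holds.

If $r\equiv3\pmod8$ then $T$ is a unimodular hermitian lattice over
$\Z_2[\zeta]$. Its special unitary group is smooth, so $U$ maps onto
$\ker(\delta)=\SU_3(2)=3^{1+2}{:}Q_8$. A Galois element has $s=-1$, so
$G_X\supset H_7^1$. The group $\SU_3(2)$ does not lie in
$H_1\cong\SS_3\times\SS_6$, whose Sylow $3$-subgroup is abelian. It
does not lie in $H_4\cong\SS_3\wr\SS_3$, whose Sylow $2$-subgroup
$D_8\times\Z/2\Z$ contains no $Q_8$. Its order is divisible by $27$.
So Lemma \ref{test} applies.

\smallskip
Step 5: $H_7$ and $H_7^0$. Let $F=\Q(\zeta)=\Q(\sqrt{-3})$. Consider
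the following elliptic curve $E$ and genus $2$ curve $C$ over $k_0$,
each with an automorphism $\zeta$ of order $3$:
$$\begin{array}{llll}
p\ne3: & E:\ y^2=x^3+1, & C:\ y^2=x^6+1, &
 x\mapsto\zeta x\ \text{on both};\\
p=3: & E:\ y^2=x^3-x, & C:\ y+y^{-1}=x^3-x, &
 x\mapsto x+1\ \text{on both}.
\end{array}$$
The quotient curves are rational, so $\Z[\zeta]$ acts on $E$ and on
the jacobian $J(C)$. For a cyclic subgroup $\Sigma\subset E$ of order
$2^k$ put $X_0=E/\Sigma\times J(C)$, with the product polarization and
the diagonal action of $F$. For $p\ne3$ the signature of $J(C)$ is
$(1,1)$. For $p=3$ the operator $\sqrt{-3}$ on the Lie algebra of
$X_0$ has square zero, hence rank $\le1$. So $X_0$ defines a point of
$\MM_0$. For $p=3$ the maps $(x,y)\mapsto(-x,\sqrt{-1}\,y)$ on $E$ and
$(x,y)\mapsto(-x,-y)$ on $C$ invert $\zeta$. If the first of them
preserves $\Sigma$, they define an automorphism $\tau$ of $X_0$ that
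acts on $F$ by conjugation.

Let $k=0$. As in Step 4, $G_X\supset\SU_3(2)$ and Lemma \ref{test}
applies. The automorphism $(1,\zeta)$ of $X_0$ has determinant
$\zeta^2$, so $G_X\supset H_7^0$. If $p=0$ or $p\equiv2\pmod3$, then
$\Gal(k_0)$ supplies an element with $s=-1$. If $p=3$, then $\tau$ is
such an element. In these cases $G_X\supset H_7$.

\smallskip
Step 6: $H_8$ and its subgroups. Take $k\ge1$ in Step 5. Then $T$ is
as in case (B) of Lemma \ref{imag}, with $\oo e=T(E/\Sigma)$ and
$M=T(J(C))$. We first show that $G_X$ contains
$G_0=H_8^0\cap H_8^+$.

Let $R$ be the kernel of the action of $H_8$ on $W$; it has order
$32$. The map $g\mapsto g\bar e-\bar e$ is an equivariant surjective
homomorphism $R\to W$. Its kernel is generated by the transvection
$t_v$ along $v$, and $\psi(t_v)=-1$. So $R_0=R\cap\ker(\psi)$ is
isomorphic to $W$. Let the unitary group $\GU(W)$ act on $V$ by fixing
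$\bar e$ and $v$. Then $G_0=R_0\rtimes\GU(W)$, and $(s,\psi)$
identifies $H_8/G_0$ with $\{\pm1\}^2$. The group $\GU(W)$ is
generated by $\SU(W)$ and $\zeta$, and it acts irreducibly on the
$\F_2$-space $W$. It is contained in $G_X$, thanks to
$\SU(M)\subset U$ and the automorphism $(1,\zeta)$.

Let $h$ be the hermitian form on $T\otimes\Q$, linear in the first
variable, such that $\la x,x'\ra=\Tr\bigl(h(x,x')/(1+2\zeta)\bigr)$.
Then $h(x,x)=-\la x,\zeta x\ra$, so $c=h(e,e)^{-1}$ belongs to
$2^k\Z_2^\times$. On $M$ the form $h$ is unimodular, hence has an
orthonormal basis and a primitive isotropic vector $y$. Define an
$F_2$-linear map $g$ by
$$ge=e+y,\qquad gx=x-c\,h(x,y)(e-\zeta y)\quad(x\in M).$$
Using $c\,h(e,e)=1$ and $\zeta+\zeta^2=-1$, one checks that $g$
preserves $h$. It is unipotent, and it preserves $T$ because
$c\Z_2[\zeta]\subset\oo$. So $g\in U$. Multiplying $\bar g$ on the
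right by an element of $\GU(W)$, we get an element of $G_X\cap R$ with
non-zero image in $W$. Its commutator with $\zeta\in\GU(W)$ is a
non-trivial element of $R_0$. By irreducibility $R_0\subset G_X$, and
so $G_0\subset G_X$.

Next we apply Lemma \ref{test} to $G_0$. A $G_0$-stable subspace not
contained in $\F_2v$ has dimension at least $4$, so $G_0$ does not lie
in $H_1$. It does not lie in $H_4$, because $32$ divides its order.
Its only non-zero fixed vector is $v$, so its only invariant quadratic
forms are $q$ and $q+\la\cdot,v\ra$. Both vanish at $v$, hence are
even on $(E/\Sigma)_2$. On $J(C)_2$ both equal $q_W$, which is even
since it vanishes on the plane $\F_4\bar y$. So the lemma applies.

It remains to produce elements of $G_X$ with the required values of
$(s,\psi)$.

Let $k=3$. Choose $a\in\Z_2$ with $a^2=-47$, and put
$u=a+4(1+2\zeta)\in\oo$. Then $uu^*=1$. The map that multiplies $e$ by
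$u$, and the vectors of an orthonormal basis of $M$ by $u^{-1}$ and
$1$, belongs to $U$. Its reduction is $t_v$. So $G_X\supset H_8^0$
when $k=3$. If $p=0$, we take for $\Sigma$ the subgroup of order $8$
of $E(\R)$. Then complex conjugation has $s=-1$, and $G_X\supset H_8$.

Let $p\equiv2\pmod3$, and let $2^k$ divide $p+1$. The Frobenius
endomorphism $\pi$ of $E$ satisfies $\pi^2=-p$ and
$\pi\zeta=\zeta^{-1}\pi$. So it is non-trivial on $E_2$, and $T(E)$
has a basis $z,\pi z$. Modulo $2^k$, the vector $z+\pi z$ is fixed by
$\pi$; let $\Sigma$ be the subgroup that it generates. Then $X_0$ is
defined over $\F_p$, and the Frobenius automorphism has $s=-1$ and
$\nu=p$. For $p\equiv23\pmod{24}$ we take $k=3$ and get $H_8$. For
$k\le2$, Lemma \ref{congr} shows that the Frobenius automorphism has
$\psi=(-1)^{(p+1)/2^k}$. For $p\equiv5\pmod{12}$ we take $k=1$ and get
$H_8^-$. For $p\equiv11\pmod{24}$ we get $H_8^+$ from $k=1$ and
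$H_8^-$ from $k=2$.

Let $p=3$. Take $k=1$ and let $\Sigma$ be generated by $(0,0)$. It is
stable under $\Gal(\F_3)$ and under the automorphism that defines
$\tau$. The Frobenius automorphism has $(s,\nu)=(1,3)$, and $\tau$ has
$(s,\nu)=(-1,1)$. By Lemma \ref{congr} both have $\psi=-1$. Hence
$G_X\supset H_8$.

\smallskip
Step 7: $H_9$ for $p=3$. The Fermat quartic has $28$ points over
$\F_9$. So the Frobenius endomorphism of its jacobian over $\F_9$ is
$-3$, and all points of order $2$ are rational over $\F_9$. The group
$\Psi=U_3(3)\rtimes\Gal(\F_9/\F_3)=\Aut(U_3(3))$ acts semilinearly on
this curve. Its action on the points of order $2$ is faithful. Indeed,
the kernel meets the simple group $U_3(3)$ in a normal $2$-subgroup,
hence trivially, and $U_3(3)$ has trivial centralizer in $\Psi$.
Descend the curve from $\F_9(t_\phi:\phi\in\Psi)$ to the fixed field
of $\Psi$. The jacobian $X$ of the descended curve has
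$G_X\cong\Psi$, so $G_X$ is conjugate to $H_9$. Its automorphisms show
that $\End(X)\ne\Z$.

This establishes ($\dagger$) for every member of $\LL_p$, and
completes the proofs of Proposition \ref{lower} and Theorem
\ref{main}.
\end{proof}

\begin{rem}
The dependence on $p$ cannot be removed. We saw that $H_7$ does not
lie in $H_4$ and that $H_8$ preserves no plane. Comparing orders, we
find that $G=H_7$ satisfies the conditions of Theorem \ref{main}
exactly when $p\equiv1\pmod3$, and that $G=H_8$ fails them exactly
when $p=0$, $p=3$ or $p\equiv23\pmod{24}$. Also, $G$ may be both
solvable and reducible: by Proposition \ref{upper} and a comparison of
orders, the subgroup $2^6{:}7$ of the stabilizer of a lagrangian
satisfies these conditions for every $p$.
\end{rem}

\section{Seven points}\label{points}

Let $Y$ be a Del Pezzo surface of degree $2$ over $K$, with branch
quartic $C$. The orthogonal complement of the canonical class in the
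geometric Picard group is a lattice of type $E_7$. Its reduction
modulo $2$, divided by the radical, is identified with the symplectic
Galois module $J(C)_2$ by restriction of divisors. The resulting map
from the Weyl group $W(E_7)$ to $\Sp_6(\F_2)$ is surjective, and its
kernel $\{\pm1\}$ is generated by the covering involution of $Y$. (See
\cite[Ch. IX]{DO}; the case $p>0$ follows by specialization.) If $Y$
is the blow-up of $B$, then $J(B)_2$ is the Galois module $Q_B$ of
subsets of $B$ of even cardinality \cite[Lemma 1.1]{ZarhinDP}. The
pairing of two subsets is the parity of their intersection.

\begin{proof}[Proof of Theorem \ref{seven}]
Under a $7$-cycle, $Q_B$ is the sum of two non-isomorphic, mutually
dual simple modules of dimension $3$. These are lagrangians. Their
non-zero elements are the complements of the lines in the two Fano
plane structures on $B$ that the cycle preserves.

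(a) By Proposition \ref{upper} it suffices to show that $G$ lies in
none of $H_1,\dots,H_8$, since $\SS_7$ does not contain $U_3(3)$.

If $G\ne L_3(2)$ then $5$ divides $\#G$, so only $H_1$ has to be
excluded. The non-abelian simple socle of $G$ would act trivially on
any stable plane. But it has at most two orbits on $B$, so its fixed
subspace in $Q_B$ has dimension at most $1$.

If $G=L_3(2)$ then $7$ divides $\#G$, so only $H_5$ and $H_6$ have to
be excluded. The Sylow $2$-subgroups of $H_5$ are abelian, and those
of $G$ are not. If $G$ lay in $H_6$ then, being simple, it would
preserve each of the two lagrangians, hence both Fano plane
structures. But $L_3(2)$ preserves only one, since its orbits on
triples have lengths $7$ and $28$.

(b) We first show that $G$ lies in one of $H_1,H_2,H_3,H_6$, which
belong to every $\LL_p$. Note that a group that preserves a plane lies
in $H_1$ or $H_2$.

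Suppose that all orbits have length at most $5$. Then there is a
stable subset with three or two elements. In the first case its even
subsets form a stable plane. In the second case the complements in $B$
of its two points span a stable plane.

Suppose that $G$ is solvable with orbits $\{b\}$ and
$B\setminus\{b\}$. Since $6$ is not a prime power, $G$ is imprimitive
on the long orbit. If there are two blocks of size $3$, their unions
with $\{b\}$ span a stable plane. If there are three blocks of size
$2$, they span a stable lagrangian containing the fixed vector
$B\setminus\{b\}$, and $G$ lies in $H_3$.

Suppose that $G$ is solvable and transitive. Then it normalizes the
group generated by a $7$-cycle, so it lies in $H_6$.

By Proposition \ref{lower} there is a smooth quartic $C:\varphi=0$
over a global field $K$ of characteristic $p$ with
$\End(J(C))\ne\Z$, such that $G_{J(C)}$ is the image of $G$ under the
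injective map $\SS_7\subset W(E_7)\to\Sp_6(\F_2)$. We finish with a
quadratic twist, as Elsenhans and Jahnel do in \cite{EJ}. For a
suitable marking of the surface $w^2=\varphi$, its Galois
representation in $W(E_7)$ is the product of a surjection
$\rho:\Gal(K)\to G$ and a character with values in $\{\pm1\}$. Choose
$c\in K^\times$ such that this is the character of $K(\sqrt c)/K$.
Then the representation of the surface $w^2=c\varphi$ is $\rho$. So
the seven disjoint exceptional curves of the marking are permuted
through $G$. Contracting them gives a Severi--Brauer surface with a
zero-cycle of degree $7$. As $7$ is prime to $3$, this surface is
$\P^2$. The images of the seven curves form the required set $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
By Theorem \ref{seven}(a), only the general position needs proof.
Following \cite{ZarhinDP}, restrict a linear or quadratic form to the
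curve $(t^3:t:1)$. The result is a non-zero polynomial of degree
$\le3$ without $t^2$, or of degree $\le6$ without $t^5$. So it
suffices to show that no three and no six distinct roots of $f$ have
sum zero. Let $c\in K$ be the sum of all roots.

If six roots have sum zero, the seventh equals $c$. But the only
possible root in $K$ is $0$, and when $0$ is a root we have assumed
$c\ne0$.

The Galois group is doubly transitive on the non-zero roots. So no two
of them have sum zero. If three of them have sum zero, then every pair
of non-zero roots lies in exactly one such triple. The triples through
a given non-zero root $\alpha$ then divide the other non-zero roots
into pairs. This is impossible if there are six non-zero roots. If
there are seven, adding the three triples gives $2\alpha+c=0$. Then
$\alpha\in K$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR} T. Brazelton, A. Landi, S. Raman, {\em Symmetry and
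solvability: Galois groups of equivariant enumerative problems}.
arXiv:2609.30442.

\bibitem{BHKRY} J. H. Bruinier, B. Howard, S. S. Kudla, M. Rapoport,
T. Yang, {\em Modularity of generating series of divisors on unitary
Shimura varieties}. Ast\'erisque {\bf 421} (2020), 7--125.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A.
Parker, R. A. Wilson, Atlas of finite groups. Clarendon Press, Oxford,
1985.

\bibitem{Deligne} P. Deligne, {\em La conjecture de Weil} II. Publ.
Math. IH\'ES {\bf 52} (1980), 137--252.

\bibitem{DO} I. Dolgachev, D. Ortland, Point sets in projective spaces
and theta functions. Ast\'erisque {\bf 165} (1988).

\bibitem{EJ} A.-S. Elsenhans, J. Jahnel, {\em On plane quartics with a
Galois invariant Cayley octad}. arXiv:1710.07279.

\bibitem{FG} F. Fit\'e, P. Goodman, {\em Abelian threefolds with
imaginary multiplication}. arXiv:2504.03860.

\bibitem{Goodman} P. Goodman, {\em Restrictions on endomorphism rings
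of jacobians and their minimal fields of definition}. Trans. Amer.
Math. Soc. {\bf 374} (2021), 4639--4654.

\bibitem{Kottwitz} R. E. Kottwitz, {\em Points on some Shimura
varieties over finite fields}. J. Amer. Math. Soc. {\bf 5} (1992),
373--444.

\bibitem{Lauter} K. Lauter, {\em Geometric methods for improving the
upper bounds on the number of rational points on algebraic curves over
finite fields} (with an appendix by J.-P. Serre). J. Algebraic Geom.
{\bf 10} (2001), 19--36.

\bibitem{MP} K. Madapusi Pera, {\em Toroidal compactifications of
integral models of Shimura varieties of Hodge type}. Ann. Sci. \'Ec.
Norm. Sup\'er. {\bf 52} (2019), 393--514; arXiv:1211.1731.

\bibitem{Mumford} D. Mumford, Abelian varieties, second edition.
Oxford University Press, 1974.

\bibitem{OU} F. Oort, K. Ueno, {\em Principally polarized abelian
varieties of dimension two or three are Jacobian varieties}. J. Fac.
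Sci. Univ. Tokyo Sect. IA Math. {\bf 20} (1973), 377--381.

\bibitem{Pappas} G. Pappas, {\em On the arithmetic moduli schemes of
PEL Shimura varieties}. J. Algebraic Geom. {\bf 9} (2000), 577--605.

\bibitem{ST} J.-P. Serre, J. Tate, {\em Good reduction of abelian
varieties}. Ann. of Math. {\bf 88} (1968), 492--517.

\bibitem{ZarhinMRL} Yu. G. Zarhin, {\em Hyperelliptic jacobians
without complex multiplication}. Math. Res. Letters {\bf 7} (2000),
123--132.

\bibitem{ZarhinTexel} Yu. G. Zarhin, {\em Hyperelliptic jacobians and
modular representations}. In: Moduli of abelian varieties, Progress in
Math. {\bf 195}, Birkh\"auser, 2001, pp. 473--490.

\bibitem{ZarhinBSMF} Yu. G. Zarhin, {\em Non-supersingular
hyperelliptic jacobians}. Bull. Soc. Math. France {\bf 132} (2004),
617--634.

\bibitem{ZarhinDP} Yu. G. Zarhin, {\em Del Pezzo surfaces of degree
$2$ and jacobians without complex multiplication}. Trudy St.
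Petersburg Mat. Obsch. {\bf 11} (2005), 81--91; arXiv:math/0405156.

\bibitem{ZarhinSurvey} Yu. G. Zarhin, {\em Endomorphism algebras of
abelian varieties with special reference to superelliptic jacobians}.
arXiv:1706.00110.

\end{thebibliography}
\end{document}
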